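\documentclass[prd,eqsecnum,onecolumn,showpacs,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\DF}{{\cal D}_F}
\newcommand{\DA}{{\cal D}_A}
\newcommand{\cov}{{\rm cov}}

\begin{document}

\title{Exact Results on the Potts Model Phase Diagrams Attainable by Edge and Vertex Inflations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We determine which phase diagrams of the $q$-state Potts model with a single exchange constant can be produced from a lattice by repeated edge and vertex inflation. For the antiferromagnet, we prove that the resulting effective couplings approximate every continuous function of $q$ and temperature on compact parameter sets, with vertex degrees bounded independently of the accuracy. We show that the possible sets of nonuniqueness of the Gibbs state are exactly the $F_\sigma$ sets, and that on periodic planar lattices order and disorder can be prescribed on any two disjoint compact sets. For the ferromagnet, we prove that a function of $q$ is a critical curve if and only if it obeys Fortuin's two comparison inequalities, and we obtain the corresponding characterization for bounded degree. We also construct, for every positive integer $m$, a periodic planar lattice on which the Ising antiferromagnet has correlation-length exponent $\nu=m$.

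\end{abstract}

\pacs{05.50.+q,64.60.Cn,75.10.Hk}

\maketitle

\section{Introduction}

The Potts model is a standard setting in which to ask how the structure of a network controls cooperative behavior \cite{wu}. Each vertex $i$ of a graph $G=(V,E)$ carries a spin $\sigma_i\in\{1,\dots,q\}$, and the zero-field partition function is
\beq
Z(G,q,v)=\sum_{\{\sigma_i\}}\ \prod_{ij\in E}(1+v\,\delta_{\sigma_i\sigma_j}) \ .
\eeq
Here $v=y-1$, $y=e^K$ and $K=J/(k_BT)$. The ferromagnet (FM) has $y>1$ and the antiferromagnet (AFM) has $0\le y<1$. At $y=0$, $Z$ counts proper colorings. Up to a prefactor, $Z$ is the Tutte polynomial of $G$ in the variables $x=1+q/v$ and $y$.

Shrock \cite{shrock} studied two operations on graphs: edge inflation, which replaces an edge by parallel edges, and vertex inflation, which subdivides an edge. He expressed $Z$ on a uniformly inflated graph through $Z$ on $G$ at an effective coupling, and he discussed the resulting changes of transition temperatures and critical behavior. Such reduction formulas hold for any two-terminal graph put in place of the edges \cite{tensor,sokal}. The natural remaining problem is to find their range. When the two operations are iterated, and every edge has the same $J$, which effective couplings and which phase diagrams occur?

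We answer this question as follows. For the AFM, the effective couplings are dense among all continuous functions of $(q,y)$, even at bounded degree (Result 2). For the FM, we characterize the critical curves exactly, both with and without a degree bound (Result 3). For the AFM, we characterize exactly the sets on which there is more than one Gibbs state (Result 4). In both characterizations, whatever occurs on some graph already occurs on an inflation of the square lattice. We also show that inflation can multiply the Ising exponents $\nu$ and $\beta$ by any positive integer (Result 5). The common tool for Results 2--4 is a separation property (Result 1).

There are three lines of related work. First, reentrant transitions on decorated lattices have been known since the 1960s \cite{decorated}. Recently Zarubin and Kassan-Ogly found up to five transitions on a decorated square lattice with several exchange constants \cite{zk}, and Pei proved reentrance for random $\pm J$ couplings on a series-parallel decoration of that lattice \cite{pei}. Huang et al. used inflations to obtain planar Potts antiferromagnets that order at arbitrarily large $q$ \cite{huang}. Nonmonotone behavior is also known in other models on graphs \cite{nonmono}. Transitions at prescribed temperatures have been constructed when one is free to design an infinite-range potential \cite{kqw}; here only the graph may be chosen.

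Second, at a \emph{fixed} point $(q,y)$, density of series-parallel effective couplings is a familiar tool of complexity theory \cite{gadgets}, and bounded-degree constructions are used there as well \cite{gsv}. A phase diagram requires more, since one graph must have the desired behavior on a continuum of parameter values at once.

Third, for the FM, the comparison inequalities of Fortuin \cite{fortuin,accn} and their strict form due to Grimmett \cite{grimmett95} constrain the dependence of the critical point on $q$. We show that there are no further constraints. To our knowledge, this converse and the AFM results above are new.

\section{Some General Background}

Graphs are connected, loopless and locally finite. Multiple edges are allowed and are counted in vertex degrees. By the degree of a graph we mean its maximum vertex degree. Besides $K$ we use the variable $t=1/x=v/(q+v)$:
\beq
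t=\tau(q,K)=\frac{e^K-1}{e^K+q-1} \ , \qquad
K=\kappa(q,t)=\ln\frac{1+(q-1)t}{1-t} \ .
\eeq
Both functions increase in their second argument, with $\tau=K/q+O(K^2)$ and $\kappa=qt+O(t^2)$. The parameter point $z=(q,y)$ lies in one of the convex domains
\beq
\DF=\{q\ge1,\ y>1\} \ , \qquad
\DA=\{q\ge2,\ 0\le y<1\}\setminus\{(2,0)\} \ .
\eeq
On $\DA$ one has $-1<t<0$.

For real $q\ge1$ and couplings $K_e>0$, the random-cluster measure gives an edge set $\omega$ a weight proportional to $q^{k_c(\omega)}\prod_{e\in\omega}v_e$, where $k_c$ counts components. On an infinite graph, fix a vertex $o$, take a finite vertex set $\Lambda\ni o$, and merge all vertices outside $\Lambda$ into one vertex $\partial$, discarding loops. We call the model \emph{ordered} if the probability that $\omega$ joins $o$ to $\partial$ has a positive limit as $\Lambda\uparrow V$, and \emph{disordered} otherwise. For a uniform coupling, the critical curve is $v_c(q)=\inf\{v>0:\ \text{the model is ordered}\}$.

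We use the following known facts \cite{accn,book,ghm}.

(i) Increasing functions of $\omega$ are positively correlated (FKG). The probability of an increasing event is nondecreasing in each $v_e$. It is nonincreasing in $q$ at fixed $v_e$ and nondecreasing in $q$ at fixed $v_e/q$. These last two statements are the comparison inequalities.

(ii) The measure dominates independent percolation with edge probabilities $t_e$. It is dominated by independent percolation with edge probabilities $1-e^{-K_e}\le K_e$.

(iii) For integer $q\ge2$, the model is ordered if and only if the Potts model has more than one Gibbs state.

For integer $q\ge2$ and couplings of either sign, we take nonuniqueness of the Gibbs state as the definition of order. At $y=0$, Gibbs states are supported on proper colorings. Changing finitely many finite couplings does not affect uniqueness, since it only reweights each Gibbs state by a positive local density.

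By a \emph{lattice} we mean any infinite graph $G$ of bounded degree whose bond percolation threshold satisfies $p_c<1$, for example $\mathbb Z^d$ with $d\ge2$. Bounded degree implies $p_c>0$, so we may fix $0<p_-<p_c<p_+<1$. For $n\ge1$, let $F_n$ be the set of edges whose nearer endpoint is at distance $n-1$ from $o$. These finite sets partition $E$, and every path from $o$ to infinity meets each of them. For positive couplings, (ii) therefore gives
\begin{align}
t_e\ge p_+\ \text{for all but finitely many } e &\quad\Longrightarrow\quad \text{order}, \label{ord}\\
K_e\le p_-\ \text{for all } e &\quad\Longrightarrow\quad \text{disorder}, \label{dis1}\\
\liminf_{n\to\infty}\sum_{e\in F_n}K_e=0 &\quad\Longrightarrow\quad \text{disorder}. \label{dis2}
\end{align}
For integer $q\ge2$, (\ref{ord}) and (\ref{dis2}) remain valid if finitely many couplings are finite but not positive.

\section{Types of Iterated Inflations of a Graph}

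A \emph{network} will mean a graph obtained from a single edge by finitely many edge and vertex inflations. The ends of the original edge are its terminals. Equivalently, networks are built from single edges by series composition $N\cdot N'$ and parallel composition $N\|N'$. We write $rN$ for $r$ parallel copies of $N$, and $L_\ell$ for the path with $\ell$ edges. The hammock graphs of Ref.~\cite{shrock} are the networks $rL_\ell$.

An \emph{inflation} $\tilde G$ of $G$ is obtained by putting a network $N_e$ in place of each edge $e$. If all $N_e$ equal $N$, the inflation is \emph{uniform} and is denoted $G[N]$. Every inflation preserves planarity, and a uniform inflation also preserves periodicity.

Summing over the interior spins of $N$ gives a factor $A_N(1+v_N\delta_{\sigma\sigma'})$, where $\sigma,\sigma'$ are the terminal spins. This defines the effective quantities $v_N$, $y_N$, $K_N$ and $t_N$ as functions of $z$. They obey the parallel and series laws \cite{sokal}
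\beq
K_{N\|N'}=K_N+K_{N'} \ , \qquad t_{N\cdot N'}=t_N\,t_{N'} \ ,
\label{laws}
\eeq
with $A_{N\|N'}=A_NA_{N'}$ and $A_{N\cdot N'}=(q+v_N+v_{N'})A_NA_{N'}$. For finite $G$ this gives
\beq
Z(G[N],q,v)=A_N^{|E|}\,Z(G,q,v_N) \ .
\label{reduction}
\eeq
The uniform inflations of Ref.~\cite{shrock} are the cases $N=\ell L_1$ and $N=L_{\ell+1}$.

On $\DF$, induction with (\ref{laws}) shows that $K_N$ is positive and has a positive derivative with respect to $K$. On $\DA$, it shows that $y_N\ge0$ and $|t_N|<1$. A series composition has $t_N>-1/(q-1)$, so its coupling is finite even at $y=0$. In both domains $A_N>0$, because $q+v+v'=q(1-tt')/[(1-t)(1-t')]$.

The reduction also applies to infinite graphs. Suppose that all $K_{N_e}$ are finite. The spins on $V(G)$ in a Gibbs state of $\tilde G$ form a Gibbs state of $G$ with couplings $K_{N_e}$. Given these spins, the interiors of the networks are independent and have their finite-volume laws. Hence this correspondence of Gibbs states is a bijection. In the random-cluster model, the indicators that the terminals of $N_e$ are joined inside $N_e$ likewise have the random-cluster law on $G$ with weights $v_{N_e}$. Thus $\tilde G$ is ordered exactly when $G$ is ordered with couplings $K_{N_e}$.

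\section{Relations for Iterated Edge and Vertex Inflations}

\subsection{Separation at Bounded Degree}

We first show that an arbitrarily small difference between effective couplings can be amplified without any growth of the degree.

\medskip\noindent
{\bf Result 1.} {\it Let $\Omega$ be a compact subset of $\DF$ or $\DA$. Let $S_1,\dots,S_b$ be networks with positive coupling on $\Omega$, and let $M>0$. There are constants $\Delta$ and $M'$, depending only on these data, with the following property. Suppose that $X,Y\subset\Omega$ are compact and that
\beq
\text{for all } z\in X \text{ and } z'\in Y \text{ there is a } j \text{ with } t_{S_j}(z)>t_{S_j}(z') \ .
\label{sep}
\eeq
Then for every $\epsilon>0$ there is a network $N$ of degree at most $\Delta$, which is a series composition, such that
\beq
0<K_N\le M' \ \text{on } \Omega \ , \qquad K_N\ge M \ \text{on } X \ , \qquad K_N\le\epsilon \ \text{on } Y \ .
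\eeq}

The proof uses the operation
\beq
\Phi_{C,i}(N)=C\cdot(iN)\cdot C \ .
\eeq
Amplification by repeated substitution goes back to Moore and Shannon \cite{ms}, and series edges are used to limit degrees in Ref.~\cite{gsv}. The operation acts on $u=t_N$ by the increasing map $u\mapsto t_C^2\,\tau(q,i\kappa(q,u))$. This map fixes $u=0$ and has slope $i\,t_C^2$ there.

We begin by fixing the constants. Let $B$ consist of so many parallel copies of $S_1$ that $K_{B\cdot B}>M$ on $\Omega$, and put $M'=\max_\Omega K_{B\cdot B}$. The function $h(z,s)=\kappa(q,t_B^2\tau(q,s))$ is increasing in $s$, has positive slope at $s=0$, and tends uniformly to $K_{B\cdot B}$ as $s\to\infty$. Hence $h(z,s)\ge\min(c_0s,M)$ for some $c_0>0$, all $z\in\Omega$ and all $s\ge0$. Choose an integer $r\ge\max(2,2/c_0)$ such that $r\,t_{S_j}^2>1$ on $\Omega$ for all $j$. Then, whenever $K_N\ge0$,
\beq
K_{\Phi_{B,r}(N)}\ge\min(2K_N,M) \ .
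\label{amplify}
\eeq

Let ${\cal N}$ be the smallest class of networks that contains $S_1$ and is closed under series composition and under
\beq
(N_1,\dots,N_i)\mapsto C\cdot(N_1\|\cdots\|N_i)\cdot C \ , \qquad 1\le i\le r \ , \quad C\in\{B,S_1,\dots,S_b\} \ .
\eeq
If $d$ bounds the degrees of these finitely many $C$, every member of ${\cal N}$ has terminal degrees at most $d$. It therefore has degree at most $\Delta=(r+1)d$. Its coupling is positive on $\Omega$.

Call a pair $(X,Y)$ \emph{separable} if there is a sequence $N_n\in{\cal N}$ for which $t_{N_n}$ has a positive lower bound on $X$, independent of $n$, and tends uniformly to zero on $Y$. Separability passes to subsets. If $(X,Y)$ and $(X,Y')$ are separable, so is $(X,Y\cup Y')$, by means of $N_n\cdot N_n'$. If $(X,Y)$ and $(X',Y)$ are separable, so is $(X\cup X',Y)$, by means of $B\cdot(N_n\|N_n')\cdot B$. A pair with an empty member is separable by a constant sequence or by longer and longer chains of copies of $S_1$.

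Now take $z$, $z'$ and $j$ as in (\ref{sep}). Since $r^{-1/2}<t_{S_j}(z')<t_{S_j}(z)<1$, there are integers $0<a<\ell$ with
\beq
t_{S_j}(z')<r^{-a/(2\ell)}<t_{S_j}(z) \ .
\eeq
Let $\Phi$ be a composition of $a$ operations $\Phi_{S_j,r}$ and $\ell-a$ operations $\Phi_{S_j,1}$. It acts on $u=t_N$ by an increasing map $\phi(u)$ whose slope at zero is $r^at_{S_j}^{2\ell}$. This slope exceeds 1 at $z$ and is less than 1 at $z'$. By continuity there are closed neighborhoods $X_0$ of $z$ and $Y_0$ of $z'$ in $\Omega$, and constants $\rho>0$ and $\lambda<1$, such that for $0\le u\le\rho$,
\beq
\phi(u)\ge u \ \text{on } X_0 \ , \qquad \phi(u)\le\lambda u \ \text{on } Y_0 \ .
\eeq
Let $N_0$ be a chain of copies of $S_1$, long enough that $t_{N_0}\le\rho$ on $\Omega$, and put $N_n=\Phi^n(N_0)$. On $Y_0$ we have $t_{N_n}\le\lambda^n\rho$. On $X_0$, monotonicity of $\phi$ gives $t_{N_n}\ge t_{N_0}$. Thus $(X_0,Y_0)$ is separable.

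For fixed $z$, cover $Y$ by finitely many such $Y_0$ and intersect the corresponding $X_0$. This separates a neighborhood of $z$ from $Y$. Finitely many of these neighborhoods cover $X$, so $(X,Y)$ is separable.

Finally, apply $\Phi_{B,r}$ a fixed number $k\ge1$ of times to a separating sequence. By (\ref{amplify}), $k$ can be chosen so that all resulting couplings are at least $M$ on $X$. They are at most $M'$ on $\Omega$, and they still tend uniformly to zero on $Y$. A sufficiently late member of the sequence proves Result 1.

\subsection{Effective Couplings of the Antiferromagnet}

\noindent
{\bf Result 2.} {\it Let $\Omega\subset\DA$ be compact.

(a) If $f$ is continuously differentiable near $\Omega$ and $\epsilon>0$, there is a network $N$ with $|K_N-f|+|\nabla K_N-\nabla f|<\epsilon$ on $\Omega$.

(b) For each $M>0$ there is a $\Delta=\Delta(\Omega,M)$ such that every continuous $f:\Omega\to[-M,M]$ is a uniform limit of couplings $K_N$ of networks of degree at most $\Delta$.}
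\medskip

We prove (a) in a more general form that is needed for (b). Allow some edges of a network to be marked 1 or 2. These edges carry independent couplings $s_1$ or $s_2$, which range over compact intervals. Let $\hat\Omega$ be the product of $\Omega$ with these intervals, and put $\|f\|=\max_{\hat\Omega}(|f|+|\nabla f|)$. We claim that every $C^1$ function $f(q,y,s_1,s_2)$ is a limit in this norm of couplings of marked networks whose terminals meet only unmarked edges.

The first step is to construct unmarked networks $C_r$ with
\beq
\|\,r\,t_{C_r}+1\,\|=O(1/r) \qquad (r\to\infty) \ .
\label{const}
\eeq
Consider the operation $N\mapsto(2N)\,\|\,r(N\cdot N)$. In the variable $u=r\,t_N$ it acts by
\beq
g_r(q,u)=r\,\tau\Big(q,\ 2\kappa(q,u/r)+r\kappa(q,u^2/r^2)\Big)
=2u+u^2+\frac{u^2}{r}\,{\cal E}(q,u,1/r) \ .
\eeq
Here ${\cal E}$ is analytic. It is bounded, together with its first derivatives, for $|u|\le2$, large $r$, and $q$ in the relevant compact range. For large $r$ we therefore have
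\beq
-\tfrac54\le g_r(q,u)\le\tfrac65\,u \qquad \text{for } -\tfrac34\le u<0 \ .
\label{escape}
\eeq
On the interval $I=[-\frac54,-\frac34]$ we have
\beq
|g_r+1|\le\tfrac14|u+1|+O(1/r) \ , \qquad |\partial_ug_r|\le\tfrac23 \ , \qquad |\partial_qg_r|=O(1/r) \ .
\label{contract}
\eeq

Start with a path $L_\ell$ of odd length, so long that $-\frac34\le rt^\ell<0$ on $\Omega$, and iterate the operation. By (\ref{escape}) and compactness, the iterates $u_n(z)$ lie in $I$ for all $z\in\Omega$ after finitely many steps. By (\ref{contract}) they stay there, and from then on
\beq
|u_{n+1}+1|\le\tfrac14|u_n+1|+O(1/r) \ , \qquad |\nabla u_{n+1}|\le\tfrac23|\nabla u_n|+O(1/r) \ .
\eeq
A sufficiently late iterate is a network $C_r$ satisfying (\ref{const}).

The second step produces polynomials. Let $N$ be any marked network and let $\lambda>0$. By (\ref{laws}) and (\ref{const}), the couplings of
\beq
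\lfloor\lambda r^2\rfloor\,(C_r\cdot N\cdot C_r) \qquad\text{and}\qquad
\lfloor\lambda r^3\rfloor\,(C_r\cdot N\cdot C_r\cdot C_r)
\eeq
converge in norm to $\lambda q\,t_N$ and $-\lambda q\,t_N$, respectively. If $N$ is omitted, the limits are $\pm\lambda q$. The terminals of these networks meet only unmarked edges. Series composition multiplies the $t_N$, and parallel composition adds couplings. We can therefore approximate $q\,P(\Theta)$ for every real polynomial $P$, where
\beq
\Theta=(\Theta_1,\dots,\Theta_4)=\big(t_{L_1},\ t_{2L_1},\ \tau(q,s_1),\ \tau(q,s_2)\big) \ .
\eeq

The map $\Theta$ has a smooth inverse near $\Theta(\hat\Omega)$, namely
\beq
y=\frac{\Theta_1^{-1}-1}{\Theta_2^{-1}-1}-1 \ , \qquad q=(\Theta_1^{-1}-1)(y-1) \ , \qquad s_i=\kappa(q,\Theta_{i+2}) \ .
\eeq
Hence $f/q$ is a $C^1$ function of $\Theta$ near this compact set. By the Weierstrass theorem, polynomials approximate such a function uniformly together with its gradient. This proves the claim and part (a).

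\subsection{Bound on the Degree}

We now prove Result 2(b). Since $\DA$ is convex, we may replace $\Omega$ by its convex hull and extend $f$ continuously with the same bound.

Choose $\eta>0$ so small that the four functions $\frac12\pm\eta q$ and $\frac12\pm\eta y$ take values in $(0,1)$ on $\Omega$. By part (a), there are networks $S_1,\dots,S_4$ of positive coupling whose $t_{S_j}$ approximate these functions, with gradient error less than $\eta/2$. For $z\ne z'$, one of the four linear functions is larger at $z$ than at $z'$ by at least $\eta|z-z'|/\sqrt2$. The approximation changes this difference by at most $\eta|z-z'|/2$. Consequently,
\beq
\text{with these } S_j \ , \ \text{condition (\ref{sep}) holds for all disjoint compact } X,Y\subset\Omega \ .
\label{allsep}
\eeq
Result 1 now supplies constants $\Delta_0$ and $M'$ with the following property. For any such $X,Y$ there is a network $U$ of degree at most $\Delta_0$ with $0<K_U\le M'$ on $\Omega$, $K_U\ge2$ on $X$, and $K_U\le1$ on $Y$.

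The rest of the argument is modeled on the proof of the Tietze extension theorem; contracting maps are used similarly at a single parameter value in Ref.~\cite{bggs}. Fix a smooth function $\chi$ with $|\chi|\le M/3$ that equals $-M/3$ on $(-\infty,1]$ and $M/3$ on $[2,\infty)$. By the marked form of (a), there is a marked network $\Gamma$, with no marked edge at its terminals, whose coupling $\Psi(z,s_1,s_2)$ satisfies
\beq
\Big|\Psi-\chi(s_1)-\tfrac34s_2\Big|\le\frac{M}{12} \ , \qquad
\tfrac23\le\frac{\partial\Psi}{\partial s_2}\le\tfrac45
\label{gate}
\eeq
on $\Omega\times[0,M']\times[-2M,2M]$. In particular $|\Psi|<2M$ there. Note that $\Gamma$ does not depend on $f$.

Given $f_1=f$, choose $U_1$ as above for $X=\{f_1\ge M/3\}$ and $Y=\{f_1\le-M/3\}$. Then $|f_1-\chi(K_{U_1})|\le2M/3$ on all of $\Omega$. By (\ref{gate}),
\beq
\Psi(z,K_{U_1},-M)\le f_1\le\Psi(z,K_{U_1},M) \ .
\eeq
Since $\partial\Psi/\partial s_2\ge2/3$, there is a unique continuous $f_2:\Omega\to[-M,M]$ with $f_1=\Psi(z,K_{U_1},f_2)$. Repeating this step gives networks $U_i$ and continuous functions $f_i$ with
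\beq
f_i=\Psi(z,K_{U_i},f_{i+1}) \ , \qquad |f_i|\le M \ .
\eeq

Let $N_{n+1}$ be a path so long that $|K_{N_{n+1}}|\le M$. For $i=n,\dots,1$, form $N_i$ from $\Gamma$ by substituting $U_i$ for each edge marked 1 and $N_{i+1}$ for each edge marked 2. All the couplings $K_{N_i}$ lie in $[-2M,2M]$, so (\ref{gate}) gives
\beq
|K_{N_1}-f|\le2M\,(4/5)^n \ .
\eeq

Let $d\ge\max(2,\Delta_0)$ bound the degree of $\Gamma$. No substitution is made at a terminal of $\Gamma$, so every $N_i$ has terminal degrees at most $d$. Each of the at most $d$ edges at a vertex of $\Gamma$ therefore contributes at most $d$ to its degree after substitution. All $N_i$ have degree at most $\Delta=d^2$, independently of $f$ and $n$. This completes the proof of Result 2.

\section{Physical Effects of Iterated Inflation}

Throughout this section $G$ is an arbitrary lattice, and all edges of an inflated graph have the same exchange constant.

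\subsection{Effect on the Critical Curve of the Ferromagnet}

\noindent
{\bf Result 3.} {\it (a) A function $\varphi:[1,\infty)\to(0,\infty)$ is the critical curve $v_c$ of some infinite graph if and only if
\beq
\varphi(q) \ \text{is nondecreasing} \quad\text{and}\quad \varphi(q)/q \ \text{is nonincreasing}.
\label{fm1}
\eeq
In that case it is the critical curve of an inflation of $G$.

(b) Let $1<Q<\infty$. A function $\varphi:[1,Q]\to(0,\infty)$ agrees on $[1,Q]$ with the critical curve of some graph of bounded degree if and only if, for some $c>0$,
\beq
\varphi(q)/q^c \ \text{is nondecreasing} \quad\text{and}\quad \varphi(q)/q \ \text{is nonincreasing}.
\label{fm2}
\eeq
In that case the graph can be taken to be an inflation of $G$.

(c) In either case, $\varphi$ is a locally uniform limit of critical curves of uniform inflations $G[N]$. In case (b), these can be chosen with a common bound on their degrees.}
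\medskip

We first prove sufficiency, treating (\ref{fm1}) as the case $c=0$ of (\ref{fm2}). Either condition makes $\varphi$ continuous. For $0<\delta\le1$ and $q$ restricted to $[1,Q]$, define
\beq
\Omega=\{e^{-1}\varphi(q)\le v\le\varphi(q)\} \ , \qquad
X=\{v=\varphi(q)\} \ , \qquad Y=\{v=e^{-\delta}\varphi(q)\} \ .
\eeq
We verify (\ref{sep}) for $S_1=L_1$ and $S_2=kL_1$ with $k$ large. Take $(q,v)\in X$ and $(q',v')\in Y$. If $q\le q'$, then $v/q\ge\varphi(q')/q'>v'/q'$, so $S_1$ gives the required inequality.

If $q>q'$, then $v/v'\ge e^\delta(q/q')^c$. The quantity $t_{S_2}$ is an increasing function of $(y^k-1)/q$. Let $v_0$ be the minimum of $v$ on $\Omega$. For $v\ge v_0$,
\beq
\frac{d\ln(y^k-1)}{d\ln v}=\frac{kv\,y^{k-1}}{y^k-1}\ge\frac{kv_0}{1+v_0}\equiv\gamma \ .
\eeq
Thus $S_2$ gives the required inequality provided that
\beq
\gamma\,[\,\delta+c\ln(q/q')\,]>\ln(q/q') \ .
\eeq
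For $c=0$, choose $k$ with $\gamma\delta>\ln Q$. For $c>0$, choose $k$ with $\gamma c\ge1$; this choice is independent of $\delta$.

Apply Result 1 with $\delta=1/n$, taking $Q=n+1$ in case (a). We obtain networks $N_n$ such that, for $1\le q\le Q$,
\beq
t_{N_n}\ge p_+ \ \text{ at } v=\varphi(q) \ , \qquad
K_{N_n}\le\min\Big(p_-,\frac{1}{n|F_n|}\Big) \ \text{ at } v=e^{-1/n}\varphi(q) \ .
\eeq
In case (b), the data $\Omega$, $S_j$ and $M$ do not depend on $n$, so the $N_n$ have a common degree bound. By (\ref{ord}) and (\ref{dis1}), the critical curve of $G[N_n]$ lies between $e^{-1/n}\varphi$ and $\varphi$ on $[1,Q]$. This proves (c).

Now put $N_n$ on every edge of $F_n$, for all $n$. At $v=\varphi(q)$ this inflation is ordered, by (\ref{ord}). If $v<\varphi(q)$, then $v\le e^{-1/n}\varphi(q)$ for all large $n$. Since $K_{N_n}$ increases with $v$, (\ref{dis2}) gives disorder. The critical curve is therefore exactly $\varphi$.

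The necessity of (\ref{fm1}) follows at once from the comparison inequalities in (i). The additional condition in (\ref{fm2}) comes from Grimmett's differential inequality \cite{grimmett95,book}, whose short derivation we include.

Suppose that the graph has degree $\Delta$, and work in the finite volume $\Lambda$. Let ${\cal A}$ be the indicator that $o$ is joined to $\partial$. Let $\omega_e$ be the indicator of $e\in\omega$, and let $I_i$ be the indicator that $i\in\Lambda$ is isolated. Adding an edge lowers $\sum_iI_i$ by at most 2, and if it lowers this sum it also lowers $k_c$ by 1. Hence $k_c-\frac12\sum_iI_i$ is decreasing, and FKG gives
\beq
\cov(k_c,{\cal A})\le\tfrac12\sum_{i\in\Lambda}\cov(I_i,{\cal A}) \ .
\eeq
For an edge $e$ at $i$, FKG on the graph without $e$ gives $\langle{\cal A}\,|\,I_i=1\rangle\le\langle{\cal A}\,|\,\omega_e=0\rangle$. Also $\langle I_i\rangle\ge y^{-\Delta}$ by (ii), and $\cov(\omega_e,{\cal A})\ge0$. Therefore
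\beq
\cov(I_i,{\cal A})\le-\frac{\langle I_i\rangle}{\langle1-\omega_e\rangle}\,\cov(\omega_e,{\cal A})
\le-y^{-\Delta}\,\cov(\omega_e,{\cal A}) \ .
\eeq
Average over the edges at $i$ and sum over $i$. Every edge has an endpoint in $\Lambda$, so
\beq
q\,\partial_q\langle{\cal A}\rangle=\cov(k_c,{\cal A})
\le-\frac{y^{-\Delta}}{2\Delta}\,\cov(|\omega|,{\cal A})
=-\frac{y^{-\Delta}}{2\Delta}\,v\,\partial_v\langle{\cal A}\rangle \ .
\eeq
Put $c=[1+Q\varphi(Q)]^{-\Delta}/(2\Delta)$. If $v<\varphi(q)$, then $\langle{\cal A}\rangle$ is nonincreasing along the curve $(\lambda q,\lambda^cv)$ for $1\le\lambda\le Q/q$. Disorder thus persists along this curve. It follows that $\varphi(\lambda q)\ge\lambda^c\varphi(q)$, which completes the proof of Result 3.

For example, there is a planar graph on which the Potts ferromagnets for all $q$ have the same transition temperature. Bounded degree rules this out, but it does not force the critical curve to be concave, convex or differentiable.

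\subsection{Effect on the Phase Diagram of the Antiferromagnet}

Let $\DA^{\mathbb Z}$ be the set of points of $\DA$ with integer $q$. The \emph{ordered set} of a graph consists of the points of $\DA^{\mathbb Z}$ at which it has more than one Gibbs state. Recall that an $F_\sigma$ set is a countable union of closed sets.

\medskip\noindent
{\bf Result 4.} {\it (a) A set $A\subset\DA^{\mathbb Z}$ is the ordered set of some infinite graph if and only if it is $F_\sigma$. In that case it is the ordered set of an inflation of $G$.

(b) For each compact $\Omega\subset\DA^{\mathbb Z}$ there is a $\Delta=\Delta(G,\Omega)$ with two properties. Every $F_\sigma$ subset of $\Omega$ is the intersection of $\Omega$ with the ordered set of an inflation of $G$ of degree at most $\Delta$. For any disjoint compact $X,Y\subset\Omega$, some uniform inflation $G[N]$ of degree at most $\Delta$ is ordered on $X$ and disordered on $Y$.

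(c) Let $G$ be the square lattice, let $q\ge2$ be an integer, and let $y_1<\dots<y_n$ lie in the interior of a compact interval in $(0,1)$. For every $\epsilon>0$, some $G[N]$ has exactly $n$ order-disorder transitions in this interval, the $i$th lying within $\epsilon$ of $y_i$.}
\medskip

To prove necessity in (a), fix $q$ and let $0<y<1$. For an event ${\cal C}$ depending on finitely many spins, let ${\rm osc}_n({\cal C},y)$ be the largest difference of its probabilities under two boundary conditions outside the ball of radius $n$ about $o$. This quantity is continuous in $y$ and nonincreasing in $n$. The Gibbs state is unique exactly when it tends to zero for every ${\cal C}$ \cite{georgii}. The nonuniqueness set in $(0,1)$ is therefore
\beq
\bigcup_{\cal C}\ \bigcup_{m\ge1}\ \bigcap_{n\ge1}\ \{y:\ {\rm osc}_n({\cal C},y)\ge1/m\} \ ,
\eeq
which is $F_\sigma$. The possible addition of $y=0$ and the countable union over $q$ preserve this property.

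For sufficiency, choose increasing compact convex sets $\Omega_n$ with union $\DA$. We construct disjoint compact sets $X_n,Y_n\subset\Omega_n$ such that
\beq
z\in A\ \Rightarrow\ z\in X_n \text{ for all large } n \ , \qquad
z\notin A\ \Rightarrow\ z\in Y_n \text{ for infinitely many } n \ .
\label{liminf}
\eeq
If $A$ is empty, take $X_n=\emptyset$ and $Y_n=\Omega_n$. Otherwise write $A$ as an increasing union of nonempty compact sets $A_m$, and put $d_m(z)=\min(1,{\rm dist}(z,A_m))$. Enumerate the pairs $(m,j)$ with $m\ge1$ and $j\ge0$. For the $n$th pair, set
\begin{align}
X_n&=\{z\in\Omega_n:\ d_m(z)\notin(2^{-j-2},2^{-j+1})\} \ , \\
Y_n&=\{z\in\Omega_n:\ 2^{-j-1}\le d_m(z)\le2^{-j}\} \ .
\end{align}
If $z\in A$, then $d_m(z)=0$ for all but finitely many $m$, and each remaining $m$ excludes $z$ for at most three values of $j$. If $z\notin A$, then for every $m$ some $j$ satisfies the inequalities defining $Y_n$. Since $z\in\Omega_n$ for all large $n$, (\ref{liminf}) follows.

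By (\ref{allsep}) and Result 1, there are networks $N_n$ with positive coupling on $\Omega_n$ such that $t_{N_n}\ge p_+$ on $X_n$ and $K_{N_n}\le1/(n|F_n|)$ on $Y_n$. Put $N_n$ on every edge of $F_n$. At any $z\in\DA^{\mathbb Z}$, all effective couplings are finite, because the $N_n$ are series compositions. All but finitely many of them are positive. By (\ref{ord}), (\ref{dis2}) and (\ref{liminf}), the ordered set is exactly $A$. This proves (a).

For the first statement in (b), repeat the construction with every $\Omega_n$ equal to the convex hull of $\Omega$. The degree bound in Result 1 is then independent of $n$. For the second statement, use Result 1 once, with $t_N\ge p_+$ on $X$ and $K_N\le p_-$ on $Y$, and apply (\ref{ord}) and (\ref{dis1}).

For (c), we use the theorem of Beffara and Duminil-Copin that $v_c(q)=\sqrt q$ on the square lattice for $q\ge1$ \cite{bdc}. Apply Result 2(a) to
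\beq
f=\ln(1+\sqrt q\,)+\eta\prod_{i=1}^n(y-y_i) \ ,
\eeq
with $\eta>0$ so small that $f>0$ on the interval. If $K_N$ and its derivative are close enough to $f$ and its derivative, then $K_N>0$, and $K_N-\ln(1+\sqrt q\,)$ has exactly $n$ zeros in the interval. These zeros are simple and close to the $y_i$. This proves Result 4.

We note three consequences.

(1) There is a planar graph on which the Ising antiferromagnet is ordered precisely when $K$ is rational.

(2) There is a planar graph whose proper $q$-colorings, for $q\ge3$, have more than one Gibbs state precisely when $q$ is prime. Over any finite range of $q$, an arbitrary pattern of uniqueness and nonuniqueness occurs on a periodic planar lattice.

(3) For fixed $q$, periodic planar lattices of one fixed maximum degree can alternate between order and disorder arbitrarily often in a given temperature interval.

Multiple edges are not essential in Result 4. Replacing every edge by $L_\ell$, with $\ell\ge3$ odd, acts on the parameters by the smooth embedding $(q,t)\mapsto(q,t^\ell)$ of $\DA$ into itself. Apply the construction to the images of the prescribed sets, and then make this replacement. The resulting graphs are simple and have girth at least $2\ell$, with $\Delta$ now depending also on $\ell$. Some dependence of $\Delta$ on $\Omega$ is unavoidable, since the AFM has a unique Gibbs state whenever $q>2\Delta$ \cite{ss}.

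\subsection{Effects on Critical Exponents}

For the FM, $\partial K_N/\partial K>0$, so a uniform inflation leaves the critical exponents unchanged, in agreement with Ref.~\cite{shrock}. For the AFM, the effective couplings can be tangent to the critical line. The doubling of exponents at such a tangency is familiar in reentrant systems with a continuously adjustable parameter \cite{double}. Here there is no such parameter, and an approximation theorem cannot produce an exact tangency. Nevertheless, every order of contact occurs.

\medskip\noindent
{\bf Result 5.} {\it Let $t_0\in(-1,0)$ be the real root of $\mu(t)=t^3-t^2+t+1$, and define $T_0$ by $\tanh[J/(2k_BT_0)]=t_0$, with $J<0$. For every integer $m\ge1$ there is a simple periodic inflation of the square lattice on which the $q=2$ antiferromagnet is critical at $T_0$, with correlation-length and order-parameter exponents
\beq
\nu=m \ , \qquad \beta=m/8 \ .
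\eeq
The leading singular part of its free energy is proportional to $(T-T_0)^{2m}\ln|T-T_0|$.}
\medskip

For $q=2$ we have $t=\tanh(K/2)$ and $y=(1+t)/(1-t)$, and parallel composition sends $(t,t')$ to $(t+t')/(1+tt')$. Define
\beq
W_1=L_2 \ , \qquad W_2=2L_2 \ , \qquad W_3=L_1\|W_2 \ , \qquad W_4=L_1\|(L_2\cdot W_2) \ .
\eeq
Writing $t_i=t_{W_i}$, we find
\beq
t_1=t^2 \ , \qquad t_2=\frac{2t^2}{1+t^4} \ , \qquad
t_3=w\mu \ \ \text{with} \ \ w=\frac{t}{t^3+t^2-t+1} \ , \qquad
t_4=\frac{t+t^2t_2}{1+t^3t_2} \ .
\eeq
Put $W_2$ on the vertical edges of the square lattice and a network $H$ on the horizontal edges. For positive effective couplings, the critical condition $v_Hv_{W_2}=2$ \cite{wu,mw} is equivalent to $D_H=0$, where $D_H=y_Ht_2-1$. Direct calculation gives
\beq
D_{W_1}=\frac{t^6+t^4+3t^2-1}{(1-t^2)(1+t^4)}=-\frac{\mu(t)\,\mu(-t)}{(1-t^2)(1+t^4)} \ .
\label{coincidence}
\eeq
Thus the choice $H=W_1$ is critical at the same point $t_0$ at which the coupling of $W_3$ vanishes. We use $W_3$ to cancel the Taylor coefficients of $D_H$ one at a time.

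Let $R=\mathbb Z[\frac12,t_0]$. Since $\mu(0)=1$ and $\mu(\pm1)=\pm2$, the numbers $t_0$ and $1\pm t_0$ are units of $R$. The equation $\mu(t_0)=0$ gives
\beq
1+t_0^2=\frac{t_0^2-1}{t_0} \ , \qquad 1+t_0^4=-2t_0 \ , \qquad t_0^3+t_0^2-t_0+1=2t_0(t_0-1) \ ,
\eeq
so these three numbers, and hence $w(t_0)$, are units as well. It also gives
\beq
t_2(t_0)=-t_0 \ , \qquad t_4(t_0)=\frac{t_0}{1+t_0^2} \ , \qquad t_4(t_0)^2\,(t_0^2-t_0+2)=\frac12 \ .
\label{half}
\eeq

Call a nonempty series composition of copies of $L_1$, $W_2$ and $W_4$ a \emph{chain}. The finite sums of values $t_N(t_0)$ over chains $N$ form a subset of $R$ that is closed under addition and multiplication. This subset contains $\pm t_0$, and hence $\pm1=\mp(t_0^3-t_0^2+t_0)$. By (\ref{half}) it contains $\frac12$. It is therefore all of $R$.

Let ${\cal R}$ be the ring of rational functions $a(t)/b(t)$ with $a,b\in\mathbb Z[\frac12][t]$ and $b(t_0)$ a unit of $R$. It contains $t$, $w$ and all the $t_i$. The polynomial $\mu$ is monic and irreducible, so an element of ${\cal R}$ that vanishes at $t_0$ is divisible by $\mu$ in ${\cal R}$.

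Suppose that $D_H=g\mu^j$ with $g\in{\cal R}$ and $j\ge1$. By (\ref{coincidence}), this holds for $H=W_1$ and $j=1$. Given $\zeta\in\{0,1\}$, choose finitely many chains $N_i$ with
\beq
2\,w(t_0)^j\sum_it_{N_i}(t_0)=\zeta-g(t_0) \ .
\eeq
For each $i$, put in parallel with $H$ the series composition of $N_i$ and $j$ copies of $W_3$. This multiplies $y_H$ by
\beq
\prod_i\frac{1+\mu^jw^jt_{N_i}}{1-\mu^jw^jt_{N_i}}\equiv1+2\mu^jw^j\sum_it_{N_i} \pmod{\mu^{j+1}{\cal R}} \ .
\eeq
The new network $H'$ is again simple, and it satisfies $D_{H'}\equiv\zeta\mu^j$ modulo $\mu^{j+1}{\cal R}$.

Perform this step with $\zeta=0$ for $j=1,\dots,m-1$, and then with $\zeta=1$ for $j=m$. Since $t_0$ is a simple root and $dt/dT\ne0$, the final network satisfies
\beq
D_H=\mu^m\,[1+O(\mu)]\sim{\rm const}\times(T-T_0)^m \ ,
\eeq
with a nonzero constant. Both effective couplings are positive near $T_0$.

In the exact solution of the anisotropic square-lattice Ising model \cite{mw}, the correlation length behaves as $|D_H|^{-1}$ and the singular free energy as $D_H^2\ln|D_H|$. For $D_H>0$, the spontaneous magnetization on the original vertices behaves as $D_H^{1/8}$. The prefactors $A_N$ contribute only analytic terms to the free energy. This proves Result 5.

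For odd $m$, the point $T_0$ separates an ordered phase from a disordered one. For even $m$, it is an isolated critical point inside the ordered phase. At $T_0$ itself, the correlations on the original vertices are those of the critical Ising model. The exponents change because the thermal scaling field vanishes to order $m$.

\section{Conclusions}

We have determined the range of phase diagrams that edge and vertex inflations can produce in the Potts model with a single exchange constant. For the ferromagnet, the comparison inequalities are the only restrictions on the critical curve, and on a compact range of $q$ their strict form is the only additional restriction at bounded degree. For the antiferromagnet, effective couplings of bounded-degree networks approximate every continuous function on a compact parameter set, and the ordered sets are exactly the $F_\sigma$ sets. The Ising exponents $\nu$ and $\beta$ can be multiplied by any positive integer.

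The exact realizations in Results 3 and 4 use nonperiodic inflations. This cannot be avoided in general, since there are only countably many periodic lattices. Our ferromagnetic construction uses multiple edges, and our control of derivatives in Result 2(a) comes without a degree bound. We have not tried to minimize the degrees or the sizes of the networks.

\begin{thebibliography}{99}

\bibitem{wu}
F. Y. Wu, Rev. Mod. Phys. {\bf 54}, 235 (1982).

\bibitem{shrock}
R. Shrock, {\it Exact Results on Potts/Tutte Polynomials for Families of Networks with Edge and Vertex Inflations}, arXiv:1101.5826.

\bibitem{tensor}
T. Brylawski, in {\it Matroid Theory and its Applications} (Liguori, Naples, 1982), p. 125; F. Jaeger, D. L. Vertigan, and D. J. A. Welsh, Math. Proc. Cambridge Philos. Soc. {\bf 108}, 35 (1990).

\bibitem{sokal}
A. D. Sokal, in {\it Surveys in Combinatorics 2005} (Cambridge Univ. Press, Cambridge, 2005), p. 173.

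\bibitem{decorated}
I. Syozi, Prog. Theor. Phys. {\bf 39}, 1367 (1968); H. Nakano, {\it ibid.} {\bf 40}, 231 (1968); S. Miyazima, {\it ibid.} {\bf 40}, 462 (1968); H. Kitatani, S. Miyashita, and M. Suzuki, Phys. Lett. {\bf 108A}, 45 (1985).

\bibitem{zk}
A. V. Zarubin and F. A. Kassan-Ogly, arXiv:2606.12572.

\bibitem{pei}
Y. R. Pei, arXiv:2609.37479.

\bibitem{huang}
Y. Huang, K. Chen, Y. Deng, J. L. Jacobsen, R. Koteck\'y, J. Salas, A. D. Sokal, and J. M. Swart, Phys. Rev. E {\bf 87}, 012136 (2013), arXiv:1210.6248.

\bibitem{nonmono}
R. H. Schonmann and N. I. Tanaka, Ann. Appl. Probab. {\bf 8}, 234 (1998); G. R. Brightwell, O. H\"aggstr\"om, and P. Winkler, J. Stat. Phys. {\bf 94}, 415 (1999).

\bibitem{kqw}
T. Kucherenko, A. Quas, and C. Wolf, Adv. Math. {\bf 385}, 107768 (2021). See also {\it Phase separation and phase transitions at prescribed temperatures}, arXiv:2612.48698.

\bibitem{gadgets}
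A. Galanis, L. A. Goldberg, and A. Herrera-Poyatos, arXiv:2005.01076; F. Bencs, J. Huijben, and G. Regts, arXiv:2211.13790.

\bibitem{gsv}
A. Galanis, D. \v{S}tefankovi\v{c}, and E. Vigoda, arXiv:2206.11606.

\bibitem{fortuin}
C. M. Fortuin, Physica {\bf 59}, 545 (1972).

\bibitem{accn}
M. Aizenman, J. T. Chayes, L. Chayes, and C. M. Newman, J. Stat. Phys. {\bf 50}, 1 (1988).

\bibitem{grimmett95}
G. R. Grimmett, J. Stat. Phys. {\bf 78}, 1311 (1995).

\bibitem{book}
G. R. Grimmett, {\it The Random-Cluster Model} (Springer, Berlin, 2006), Ch. 3.

\bibitem{ghm}
H.-O. Georgii, O. H\"aggstr\"om, and C. Maes, in {\it Phase Transitions and Critical Phenomena}, vol. 18 (Academic Press, London, 2001), p. 1, arXiv:math/9905031.

\bibitem{ms}
E. F. Moore and C. E. Shannon, J. Franklin Inst. {\bf 262}, 191 (1956).

\bibitem{bggs}
I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, and D. \v{S}tefankovi\v{c}, SIAM J. Comput. {\bf 49}, STOC18-395 (2020).

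\bibitem{georgii}
H.-O. Georgii, {\it Gibbs Measures and Phase Transitions} (de Gruyter, Berlin, 1988).

\bibitem{bdc}
V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields {\bf 153}, 511 (2012).

\bibitem{ss}
J. Salas and A. D. Sokal, J. Stat. Phys. {\bf 86}, 551 (1997).

\bibitem{double}
T. Narayanan and A. Kumar, Phys. Rep. {\bf 249}, 135 (1994).

\bibitem{mw}
L. Onsager, Phys. Rev. {\bf 65}, 117 (1944); B. M. McCoy and T. T. Wu, {\it The Two-Dimensional Ising Model} (Harvard Univ. Press, Cambridge, 1973).

\end{thebibliography}

\end{document}
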